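\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{A Short Derivation of the Asymptotic Spectral Distribution in Asynchronous CDMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Hwang's theorem on the asymptotic spectral distribution (ASD) of the crosscorrelation matrix in asynchronous code division multiple access (CDMA) with random spreading. One argument covers chip-synchronous and chip-asynchronous users, short and long codes, and flat fading. The time axis is cut into blocks, and each block is wrapped onto a circle, where the mean covariance of every user is diagonal in frequency. Removing one user at a time gives a scalar equation for the ASD, and Lagrange inversion gives its moments. No partitions or graphs are counted. The convergence is almost sure and requires neither a finite bandwidth nor Carleman's criterion. Two hypotheses of the original statement, on the delays and on the fading, are stated in the form its proof uses; examples show that their literal forms are insufficient.
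\end{abstract}

\section{Introduction}

In a direct-sequence CDMA system, the sum capacity and the minimum mean-square error (MMSE) of a linear receiver are functions of the eigenvalues of the crosscorrelation matrix. Suppose that the spreading is random and that the number of users $K$ and the spreading gain $N$ grow with $K/N\to\beta$. For synchronous users of equal power, the empirical spectral distribution (ESD) then tends to the Mar\v{c}enko--Pastur law \cite{mp}, which underlies the large-system analyses of \cite{vs,th}. On an uplink the users are not synchronous, and the matrix couples different symbol intervals.

We first review what is known in that case. Kiran and Tse \cite{kt} analyzed the linear MMSE receiver for delays that are whole numbers of chips. Mantravadi and Veeravalli \cite{mv} treated arbitrary delays with the sinc pulse. Hwang \cite[Theorems 2--5]{hwang} obtained the ASD for general chip waveforms, short or long codes, and flat fading. His proof expands the trace of each power of the matrix and sorts the terms by noncrossing partitions and associated graphs. It also needs a separate variance count, an iterated Parseval identity and Carleman's criterion.

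The closest later work is by Cottatellucci, M\"uller and Debbah. In \cite{cmd1} they derive fixed-point equations for bandlimited pulses, working first with delays inside one chip and a block-circulant approximation. In \cite{cmd2} they give moment recursions for delays up to one symbol and Gaussian chips. They allow general delay distributions, but assume long codes and amplitudes that are constant in time. General results on Gram matrices with independent columns \cite{bz,yaskov,louart} do not apply directly either, because a short code makes all the signatures of a user dependent.

The proof given here rests on two observations. First, the users are independent even when the symbols are not. If a whole user is removed from the resolvent, a fourth-moment bound on linear forms suffices to replace what remains by its mean. Quadratic forms in the chips then have to be evaluated for just one deterministic convolution operator, where they are sample autocorrelations. Second, a fixed number of symbols wrapped onto a circle already has the exact limiting spectrum, and one elementary inequality controls the cost of wrapping. No limit theorem for random matrices is quoted.

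Several ideas are borrowed. The limiting equation (\ref{eq:fp}) is, in other notation, the one found in \cite{cmd1}, which extends that of \cite{th}. Circulant approximation is classical \cite{gray} and is also used in \cite{cmd1}. Leave-one-out identities go back to \cite{mp}. Passing through the mean resolvent and proving stability by scaling follow Louart and Couillet \cite{lc1,lc2}, and the scaling idea is that of Yates \cite{yates}. Concentration by bounded differences is as in \cite{gl}. The coefficients of the moment formula count two-colored plane trees, whose enumeration by Lagrange inversion is known \cite{gj}.

Section II fixes the model. Section III proves the theorem from four lemmas, three of which are proved in the appendices. Section IV compares the hypotheses with those of \cite{hwang}, and Section V concludes.

\section{Crosscorrelation Matrix of Asynchronous CDMA}

\subsection{Signal Model}

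Time is measured in chips, so $T_c=1$. The chip waveform is a nonzero $\psi\in L^2(\mathbb R)$, and
$$
\hat\psi(f)=\int\psi(t)e^{-2\pi\ii ft}\dd t,\qquad w(f)=|\hat\psi(f)|^2 .
$$
It is free of inter-chip interference (ICI) if its integer translates are orthonormal. User $k$ has delay $\tau_k\in[0,N]$ and sends symbols $m=-M,\dots,M$ with received amplitudes $A_k(m)$ and signatures
$$
s_{km}(t)=\sum_{p=mN}^{(m+1)N-1}c_k^{(p)}\psi(t-p-\tau_k).
$$
The crosscorrelation matrix $R$ is the Gram matrix of these $(2M+1)K$ functions. We put $A=\diag\{A_k(m)\}$ and $P_k(m)=|A_k(m)|^2$. Users need not be sorted by delay, since relabeling them does not change the spectrum.

All limits are taken as $K\to\infty$, with $K/N\to\beta\in[0,\infty)$ and with $M\to\infty$ at any rate. The assumptions are as follows.
\begin{enumerate}
\item[A1)] The chip sequences, amplitude sequences and delays of the users are $3K$ mutually independent objects.
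\item[A2)] The $N$ chips of any one symbol are real and independent. They have mean $0$, variance $1/N$ and fourth moment at most $\kappa/N^2$, with $\kappa$ fixed.
\item[A3)] The law $\nu_k$ of $P_k(m)$ does not depend on $m$, and $K^{-1}\sum_k\nu_k$ converges weakly to the law of a random variable $P$.
\item[A4)] Either (a) $\hat\psi$ vanishes outside $[-\frac12,\frac12]$, or (b) every $\tau_k$ is uniformly distributed modulo $1$.
\end{enumerate}
The dependence between different symbols of a user is unrestricted. Thus short and long codes, and slow and fast fading, are all included. In case (a) the delays may be any constants. We write
$$
{\cal P}^{(a)}=\E\{P^a\},\qquad {\cal W}^{(b)}=\int w(f)^b\dd f .
$$
The latter is the quantity ${\cal W}_\psi^{(b)}$ of \cite{hwang}. It is at most $1$ for an ICI-free pulse, because then $\sum_{j\in\mathbb Z}w(f+j)=1$ almost everywhere.

\subsection{Asymptotic Spectral Distribution}

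Let $F_K$ be the ESD of $A^\dag RA$. Its weak limit is the ASD. For a family $S=(s_1,\dots,s_n)$ of vectors in a Hilbert space, with Gram matrix $S^\dag S$, define
$$
\eta(S)=n^{-1}\tr(I+S^\dag S)^{-1}.
$$
The phases of the amplitudes do not affect $F_K$. Hence, for $\gamma>0$,
\begin{equation}\label{eq:eta}
\int\frac{\dd F_K(x)}{1+\gamma x}=\eta(S),\qquad\text{where }S=\big(\sqrt{\gamma P_k(m)}\,s_{km}\big)_{k,m}.
\end{equation}

Three textbook facts will be used. In the first two \cite{blm}, $Z$ is a function of $K$ independent variables.
\begin{itemize}
\item \emph{Efron--Stein inequality.} If $Z_k$ is a function of all the variables but the $k$-th, then $\E|Z-\E Z|^2\le\sum_k\E|Z-Z_k|^2$.
\item \emph{McDiarmid's inequality.} If $Z$ is real and no single variable can change it by more than $1/K$, then $\Pr(|Z-\E Z|>\epsilon)\le2e^{-2K\epsilon^2}$.
\item \emph{Lagrange inversion} \cite{gessel}. For formal power series over a commutative ring containing $\mathbb Q$, the solution of $v=\beta\varphi(v)$ satisfies $[\beta^j]\Phi(v)=j^{-1}[v^{j-1}]\Phi'(v)\varphi(v)^j$ for $j\ge1$. Square brackets extract coefficients.
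\end{itemize}
Matrix norms are operator norms, except for the Frobenius norm $\|\cdot\|_F$. The letter $C$ denotes constants independent of $K$, $N$, $M$ and the user.

\section{ASD of the Crosscorrelation Matrix}

\subsection{Chip-Asynchronous CDMA}

The limit of (\ref{eq:eta}) will be $\eta_\star(\gamma)$, defined by
\begin{equation}\label{eq:fp}
q=\int\frac{w(f)}{1+uw(f)}\dd f,\qquad
u=\beta\,\E\Big\{\frac{\gamma P}{1+\gamma qP}\Big\},\qquad
\eta_\star(\gamma)=\E\Big\{\frac1{1+\gamma qP}\Big\}.
\end{equation}

\begin{lemma}\label{lem:fp}
System (\ref{eq:fp}) has exactly one solution with $u\ge0$. The value $\eta_\star(\gamma)$ is continuous under $L^1$ convergence of $w$ together with convergence of $P$ in law. If all ${\cal P}^{(a)}$ and ${\cal W}^{(b)}$ are finite, then as $\gamma\downarrow0$ the function $\eta_\star$ has the asymptotic expansion $\sum_{n\ge0}m_n(-\gamma)^n$ to every order, where $m_0=1$ and
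\begin{equation}\label{eq:mom}
m_n=\sum_{j=1}^n\frac{n\,\beta^{j-1}}{j(n-j+1)}
\Bigg(\sum_{a_1+\dots+a_j=n}\ \prod_{r}{\cal P}^{(a_r)}\Bigg)
\Bigg(\sum_{b_1+\dots+b_{n-j+1}=n}\ \prod_{r}{\cal W}^{(b_r)}\Bigg).
\end{equation}
The inner sums run over ordered tuples of positive integers.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:fp}.
\end{IEEEproof}

Let $f(a_1,\dots,a_j)$ be the product of the factorials of the multiplicities in the tuple. The tuple has $j!/f(a_1,\dots,a_j)$ distinct orderings. Summing over nonincreasing tuples therefore turns the numerical coefficient in (\ref{eq:mom}) into
$$
\frac{n\,(n-j)!\,(j-1)!}{f(a_1,\dots,a_j)\,f(b_1,\dots,b_{n-j+1})},
$$
and (\ref{eq:mom}) becomes the formula of \cite[Theorem 5]{hwang}.

The next inequality pays for every approximation made below.

\begin{lemma}\label{lem:pert}
For two families of $n$ vectors, $|\eta(S)-\eta(S')|\le n^{-1}\sum_i\min\{1,\|s_i-s_i'\|\}$.
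\end{lemma}
\begin{IEEEproof}
It suffices to change one vector $s_i$. The two Gram matrices then share a principal submatrix $Y$ of size $n-1$. By interlacing, both $n\eta(S)$ and $n\eta(S')$ exceed $\tr(I+Y)^{-1}$ by a number in $[0,1]$. This gives the bound $1$.

Along the segment from $S$ to $S'$, the derivative of $n\eta$ is $-2\,\mathrm{Re}\tr\{(I+S^\dag S)^{-2}S^\dag\dot S\}$. Here $\dot S$ has rank one and norm $\|s_i-s_i'\|$. Also $\|S(I+S^\dag S)^{-2}\|\le\max_{x\ge0}x/(1+x^2)^2\le\frac12$. This gives the other bound.
\end{IEEEproof}

The random matrix part of the proof is the following statement. Each $S_k$ will hold the signatures of one user.

\begin{lemma}\label{lem:core}
Let $L$ be fixed, $N\to\infty$ and $K,d=O(N)$. Let $S_1,\dots,S_K$ be independent random $d\times L$ matrices such that
\begin{equation}\label{eq:four}
\E\|S_k^\dag x\|^4\le C/N^2\qquad\text{for all unit vectors }x.
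\end{equation}
Put
$$
G_k=\Big(I+\sum_{l\ne k}S_lS_l^\dag\Big)^{-1},\qquad
\Gamma(Q)=\sum_k\E\big\{S_k(I+S_k^\dag QS_k)^{-1}S_k^\dag\big\}.
$$
If deterministic positive definite matrices $Q$ satisfy $\|Q^{-1}-I-\Gamma(Q)\|\to0$, then
$$
\max_k\E\|S_k^\dag(G_k-Q)S_k\|^2\to0 .
$$
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:core}.
\end{IEEEproof}

We apply it on a circle. Fix $L\ge3$ and let $T=LN$. A \emph{block} is a set of $L$ consecutive symbol indices $m_0,\dots,m_0+L-1$, and its interval is $J=[m_0N,m_0N+T)$. Wrapping a function $x$ onto the block gives
$$
x^\circ(t)=1_J(t)\sum_{j\in\mathbb Z}x(t+jT).
$$
Let $S^\circ$ be the family of the $KL$ functions $\sqrt{P_k(m)}\,s_{km}^\circ$ with $m$ in the block.

\begin{lemma}\label{lem:circle}
Assume A1)--A4). Suppose also that $\hat\psi$ is smooth with compact support and that the powers are bounded by a constant. Then $\E\,\eta(S^\circ)\to\eta_\star(1)$, uniformly in the choice of the block.
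\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:circle}.
\end{IEEEproof}

\begin{theorem}\label{thm}
Under A1)--A4), the ESD of $A^\dag RA$ converges weakly, almost surely, to a nonrandom probability distribution $F$ on $[0,\infty)$. It is determined by
$$
\int\frac{\dd F(x)}{1+\gamma x}=\eta_\star(\gamma),\qquad\gamma>0 .
$$
If all ${\cal P}^{(a)}$ and ${\cal W}^{(b)}$ are finite, then the $n$-th moment of $F$ is $m_n$ of (\ref{eq:mom}).
\end{theorem}

\begin{IEEEproof}
We first show that $\eta(S)$ in (\ref{eq:eta}) tends to $\eta_\star(\gamma)$ almost surely. Absorbing $\gamma$ into the powers, we may take $\gamma=1$. By Lemma~\ref{lem:pert}, one user can change $\eta(S)$ by at most $1/K$. McDiarmid's inequality and the Borel--Cantelli lemma thus reduce the claim to $\E\,\eta(S)\to\eta_\star(1)$.

\emph{1) Smooth pulse and bounded powers.} Assume the hypotheses of Lemma~\ref{lem:circle}. Split the symbol indices into blocks, with fewer than $L$ left over. Form $S'$ by wrapping each signature onto its block and setting the leftover signatures to zero. Different blocks now have disjoint supports. So $\eta(S')$ is the average of the values $\eta(S^\circ)$ up to $O(L/M)$, and $\E\,\eta(S')\to\eta_\star(1)$.

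Suppose that $m$ is not the first or one of the last two indices of its block. Each pulse $\psi_x=\psi(\cdot-x)$ in $s_{km}$ then has $x$ at distance at least $|j|N$ from $J+jT$, for every $j\ne0$. Since $|\psi(t)|\le Ct^{-2}$,
$$
\|\psi_x-\psi_x^\circ\|\le2\sum_{j\ne0}\|\psi_x1_{J+jT}\|\le CN^{-3/2}.
$$
The chips of a symbol are uncorrelated, so $\E\|s_{km}-s_{km}^\circ\|^2\le CN^{-3}$. Lemma~\ref{lem:pert} gives $\limsup\E|\eta(S)-\eta(S')|\le3/L$, and $L$ is arbitrary.

\emph{2) General pulse and powers.} Given $\theta>0$, replace each power by $\min\{P_k(m),\theta\}$. Replace $\psi$ by a nonzero $\psi'$ whose transform is smooth with compact support and for which $\|\psi-\psi'\|\le1/\theta$. In case (a) of A4), keep that support inside $[-\frac12,\frac12]$. Step 1 applies to the resulting family $S'$. Because $\E\|s_{km}-s'_{km}\|^2=\|\psi-\psi'\|^2$, Lemma~\ref{lem:pert} gives
$$
\limsup\E|\eta(S)-\eta(S')|\le\Pr(P\ge\theta)+\theta^{-1/2}.
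$$
Let $\theta\to\infty$ and use the continuity in Lemma~\ref{lem:fp}. This proves the claim.

\emph{3) The limit and its moments.} Almost surely, (\ref{eq:eta}) converges for all rational $\gamma>0$. Every vague limit point of $F_K$ then has transform $\eta_\star$ at these $\gamma$. By uniqueness for Stieltjes transforms there is only one limit point $F$, and it is nonrandom. The claim then gives its transform at every $\gamma>0$. Its mass is $\eta_\star(0+)=1$, because $q\le\int w$. So the convergence is weak.

Finally, if $F$ has moments $m_0,\dots,m_{n-1}$, then by Lemma~\ref{lem:fp}
$$
\int\frac{x^n\dd F(x)}{1+\gamma x}=(-\gamma)^{-n}\Big(\eta_\star(\gamma)-\sum_{r<n}m_r(-\gamma)^r\Big)\to m_n\qquad(\gamma\downarrow0).
$$
By monotone convergence the $n$-th moment is $m_n$. Induction completes the proof.
\end{IEEEproof}

In particular, when the bandwidth is at most half the chip rate, the ASD does not depend on the delays.

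\subsection{Chip-Synchronous CDMA}

\begin{corollary}\label{cor:cs}
Assume A1)--A3), integer delays and an ICI-free pulse. Then the conclusions of Theorem~\ref{thm} hold with $w$ replaced by $1_{[-1/2,1/2]}$, so that every ${\cal W}^{(b)}$ is replaced by $1$. With unit powers, the ASD is the Mar\v{c}enko--Pastur law with ratio $\beta$.
\end{corollary}
\begin{IEEEproof}
For integer delays, all ICI-free pulses give the same matrix $R$. We may therefore use the sinc pulse, which satisfies case (a) of A4). For $P=1$, both inner sums in (\ref{eq:mom}) equal $\binom{n-1}{j-1}$, and
$$
m_n=\frac1n\sum_{j=1}^n\binom nj\binom n{j-1}\beta^{j-1}.
$$
These are the Mar\v{c}enko--Pastur moments. They determine that law because its support is compact.
\end{IEEEproof}

\subsection{Asymptotic Eigenvalue Moments}

In \cite{hwang} the numbers $m_n$ arise as limits of expected normalized traces. This is not needed above, but it follows under the moment assumptions made there.

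\begin{corollary}\label{cor:aem}
In Theorem~\ref{thm} or Corollary~\ref{cor:cs}, let the pulse be ICI free. Suppose that $\E|\sqrt Nc_k^{(p)}|^r$ and $K^{-1}\sum_k\E\{P_k(0)^r\}$ are uniformly bounded for each $r$. Then $\int x^n\dd F_K\to m_n$ in $L^1$, and hence in expectation.
\end{corollary}
\begin{IEEEproof}
By uniform integrability, it suffices to bound $\E\int x^r\dd F_K$ for each even $r$. The matrix Rosenthal inequality \cite[Corollary 7.4]{mackey} gives, for independent positive semidefinite matrices $X_k$,
$$
\E\tr\Big(\sum_kX_k\Big)^r\le C_r\Big\{\tr\Big(\sum_k\E X_k\Big)^r+\sum_k\E\tr X_k^r\Big\}.
$$
The constant depends only on $r$, so finite-dimensional compression extends this to the operators $X_k=\sum_mP_k(m)s_{km}s_{km}^\dag$. The left side is then $(2M+1)K\,\E\int x^r\dd F_K$.

The signatures of one user are orthogonal, so $\E\tr X_k^r\le C(2M+1)\E\{P_k(0)^r\}$. Moreover, $\E\{X_k\mid\tau_k\}$ is $N^{-1}\E\{P_k(0)\}$ times a projection of rank $(2M+1)N$. Hence $\sum_k\E X_k$ has norm $O(1)$ and trace $O(MK)$. The right side is therefore $O(MK)$.
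\end{IEEEproof}

\section{Connections with Known Results}

Theorem~\ref{thm} and Corollary~\ref{cor:cs} give Theorems 2--5 and Corollaries 1--2 of \cite{hwang}. The Carleman conditions, the finite bandwidth and the chip moments beyond the fourth are not needed. We do not treat the further results on asymptotic freeness in \cite{hwang}, or the general delay distributions of \cite{cmd1,cmd2}. Two hypotheses of \cite{hwang} have to be read with care.

\emph{Delays.} For pulses with excess bandwidth, \cite{hwang} assumes i.i.d.\ delays with $\E\cos(2\pi j\tau_k)=0$ for all integers $j\ne0$. The calculation there needs the sine coefficients to vanish too, as they do for a symmetric law. The two conditions together are exactly case (b) of A4).

The cosine condition alone is insufficient. Take binary chips, unit powers, a square-root raised cosine pulse with roll-off $\alpha>0$, and i.i.d.\ delays with density $1+\sin2\pi x$ on $[0,1)$. Let $R_\psi$ be the autocorrelation of the pulse. Summing the squared entries of $R$ and applying Poisson summation gives
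\begin{align*}
\lim\E\int x^2\dd F_K&=1+\beta\sum_{r\in\mathbb Z}\E\{R_\psi(r+\tau_1-\tau_2)^2\}\\
&=1+\beta\sum_{j\in\mathbb Z}(w*w)(j)\,\big|\E e^{2\pi\ii j\tau_1}\big|^2
=1+\beta{\cal W}^{(2)}+\frac{\alpha\beta}{16},
\end{align*}
because $(w*w)(\pm1)=\alpha/8$. The bound in the proof of Corollary~\ref{cor:aem} does not use A4), so any ASD must have this second moment. For $\beta>0$ it differs from $m_2=1+\beta{\cal W}^{(2)}$.

\emph{Fading.} In \cite{hwang}, ${\cal P}^{(a)}$ is defined through the empirical distribution of the powers over all users and times. The proof then uses it as the moment of the power at each time, and A3) makes this stationarity explicit.

Some such condition is necessary. Let $\|\psi\|=1$, and let all users be silent for $m<0$ and have unit power for $m\ge0$. The ASD is the equal mixture of a point mass at $0$ and the unfaded law. Its second moment is $\frac12+\frac12\beta{\cal W}^{(2)}$, whereas (\ref{eq:mom}) with the empirical power distribution gives $\frac12+\frac14\beta{\cal W}^{(2)}$.

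\section{Conclusion}

The ASD of asynchronous CDMA has been derived from a leave-one-user-out argument on a circle and a single perturbation inequality. The distribution of the delays enters at one point, where it makes the mean covariance (\ref{eq:cov}) diagonal. The dependence between symbols has no effect, because a fixed lag couples only a bounded number of chips from different symbols. This is why short and long codes have the same limit.

\appendices

\section{Proof of Lemma~\ref{lem:fp}}\label{app:fp}

Let $q(u)>0$ denote the first integral in (\ref{eq:fp}). Multiplied by $q(u)$, the second equation reads
$$
\int\frac{uw}{1+uw}\dd f-\beta\,\E\Big\{\frac{\gamma q(u)P}{1+\gamma q(u)P}\Big\}=0 .
$$
The left side is continuous and strictly increasing in $u$. It is nonpositive at $0$, and it is positive for large $u$ because $q(u)\to0$. So it has exactly one zero. A change of $w$ alters $q(u)$ by at most the $L^1$ norm of the change. The left side therefore converges pointwise when $w$ and $P$ converge as stated. Its zero converges, and so do $q$ and $\eta_\star$.

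Now assume that all moments are finite. Set $z=-\gamma$ and $v=-u$, and introduce the formal series
$$
\mathsf W(v)=\sum_{b\ge1}{\cal W}^{(b)}v^{b-1},\qquad\mathsf P(y)=\sum_{a\ge1}{\cal P}^{(a)}y^{a-1}.
$$
They are the Taylor expansions, valid to every order as $v,y\uparrow0$, of $q(-v)$ and $\E\{P/(1-yP)\}$. We have $u=O(\gamma)$, and each substitution into the equation for $u$ gains one order in $\gamma$. Thus $v$ and $\eta_\star$ have asymptotic expansions in $z$, and these satisfy
$$
v=\beta z\,\mathsf P(z\mathsf W(v)),\qquad\eta_\star-1=z\,\mathsf W(v)\,\mathsf P(z\mathsf W(v)).
$$
Their coefficients are polynomials in $\beta$. We may therefore treat $\beta$ as an indeterminate and write $\eta_\star-1=v\mathsf W(v)/\beta$. Lagrange inversion in $\beta$, with $\ell=n-j+1$, gives
\begin{align*}
[\beta^{j-1}]\,m_n&=\frac1j[z^nv^{j-1}]\,(v\mathsf W)'\,z^j\,\mathsf P(z\mathsf W)^j\\
&=\frac1j[y^{n-j}]\mathsf P(y)^j\cdot[v^{j-1}]\,(v\mathsf W)'\,\mathsf W^{\ell-1}
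=\frac n{j\ell}\,[y^{n-j}]\mathsf P(y)^j\cdot[v^{j-1}]\mathsf W(v)^\ell .
\end{align*}
The last step uses $(v\mathsf W)'\mathsf W^{\ell-1}=\mathsf W^\ell+v(\mathsf W^\ell)'/\ell$ and $1+(j-1)/\ell=n/\ell$. The two remaining coefficients are the inner sums in (\ref{eq:mom}).\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:core}}\label{app:core}

Let $G=(I+\sum_kS_kS_k^\dag)^{-1}$, $H=\E G$ and $B_k=(I+S_k^\dag G_kS_k)^{-1}$. These matrices and $G_k$ have norm at most $1$, and
\begin{equation}\label{eq:loo}
GS_k=G_kS_kB_k,\qquad G_k-G=G_kS_kB_kS_k^\dag G_k .
\end{equation}
We record two consequences of (\ref{eq:four}). Summing over the $d=O(N)$ coordinate vectors gives $\E\|S_k\|_F^4\le C$. Next, let $x,y$ have norm at most $1$ and be independent of $S_k$, and let $Y,Y'$ be any random positive semidefinite $L\times L$ matrices. Since $\|(I+Y)^{-1}-(I+Y')^{-1}\|\le\|Y-Y'\|$, H\"older's inequality gives
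\begin{equation}\label{eq:holder}
\E\big|x^\dag S_k\{(I+Y)^{-1}-(I+Y')^{-1}\}S_k^\dag y\big|\le\frac CN\big(\E\|Y-Y'\|^2\big)^{1/2}.
\end{equation}

\emph{1) $G_k$ may be replaced by $H$.} For deterministic unit vectors $x,y$, (\ref{eq:loo}) and (\ref{eq:four}) give
\begin{equation}\label{eq:one}
\E|x^\dag(G_k-G)y|^2\le\E\big\{\|S_k^\dag G_kx\|^2\|S_k^\dag G_ky\|^2\big\}\le C/N^2 .
\end{equation}
By the Efron--Stein inequality, $\E|x^\dag(G-H)y|^2\le C/N$. By (\ref{eq:one}), the same holds with $G_k$ in place of $G$. Condition on $S_k$, which is independent of $G_k$, and apply this bound to pairs of its columns:
\begin{equation}\label{eq:conc}
\E\|S_k^\dag(G_k-H)S_k\|^2\le\frac CN\,\E\|S_k\|_F^4\le\frac CN .
\end{equation}

\emph{2) $H$ nearly solves the equation.} By (\ref{eq:loo}),
$$
I-H=\sum_k\E\{GS_kS_k^\dag\}=\sum_k\E\{G_kS_kB_kS_k^\dag\}.
$$
Replace $B_k$ by $(I+S_k^\dag HS_k)^{-1}$. By (\ref{eq:holder}) and (\ref{eq:conc}), this changes each term by $O(N^{-3/2})$ in norm. By independence, the $k$-th term is now $\E G_k$ times the $k$-th summand of $\Gamma(H)$. That summand has norm $O(1/N)$ by (\ref{eq:four}), and $\|\E G_k-H\|=O(1/N)$ by (\ref{eq:one}). Hence $H(I+\Gamma(H))=I+O(N^{-1/2})$. Since $0\le\Gamma(H)\le CI$, it follows that
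$$
\|H^{-1}-I-\Gamma(H)\|\to0 .
$$

\emph{3) Two near solutions are close.} Let $\epsilon<1$ bound the errors with which $H$ and $Q$ solve the equation. Let $\lambda$ be the least number with $H\le\lambda Q$. Then the positive semidefinite matrix $\lambda H^{-1}-Q^{-1}$ is singular. If $\lambda\ge1$, we have $I+S_k^\dag HS_k\le\lambda(I+S_k^\dag QS_k)$, and so $\Gamma(Q)\le\lambda\Gamma(H)$. Consequently
$$
\lambda H^{-1}-Q^{-1}\ge\{\lambda(1-\epsilon)-(1+\epsilon)\}I .
$$
Singularity forces $\lambda\le(1+\epsilon)/(1-\epsilon)$. The same argument applies with $H$ and $Q$ exchanged. As $H\le I$ and we may let $\epsilon\to0$, we get $\|H-Q\|\to0$. Together with (\ref{eq:conc}) and $\E\|S_k\|_F^4\le C$, this proves the lemma.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:circle}}\label{app:circle}

Choose any block for each $K$; convergence for every such choice is the asserted uniformity. Use the orthonormal basis $T^{-1/2}e^{2\pi\ii ft}$, $f\in T^{-1}\mathbb Z$, of $L^2(J)$. The wrapped pulse of chip $p$ of user $k$ has coordinates
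$$
\phi_{kp}(f)=T^{-1/2}\hat\psi(f)e^{-2\pi\ii f(p+\tau_k)} .
$$
We retain the $d=O(N)$ frequencies in the support of $\hat\psi$. Let $S_k$ have the $L$ columns $\sqrt{P_k(m)}\,s_{km}^\circ$. With $(u,q)$ from (\ref{eq:fp}) at $\gamma=1$, put
$$
D_k=\diag\{P_k(m)\}_m,\qquad\Lambda=\diag\{w(f)\}_f,\qquad Q=(I+u\Lambda)^{-1}.
$$

\emph{1) Covariance.} Summing over the $T$ integers $p\in J$,
$$
\sum_p\phi_{kp}(f)\overline{\phi_{kp}(f')}=\hat\psi(f)\overline{\hat\psi(f')}\,e^{-2\pi\ii(f-f')\tau_k}\,1\{f-f'\in\mathbb Z\}.
$$
This Hermitian matrix has bounded entries, with boundedly many nonzero ones in each row. So its norm is at most $C$. Its off-diagonal entries vanish in case (a) of A4) and have mean zero in case (b). Therefore
\begin{equation}\label{eq:cov}
\sum_m\E\{s_{km}^\circ s_{km}^{\circ\dag}\}=\Lambda/N .
\end{equation}
For a unit vector $x$, A2) gives
$$
\E\{|s_{km}^{\circ\dag}x|^4\mid\tau_k\}\le\frac{\kappa+3}{N^2}\Big(\sum_p|\phi_{kp}^\dag x|^2\Big)^2\le\frac C{N^2}.
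$$
Since $L$ is fixed and the powers are bounded, (\ref{eq:four}) holds.

\emph{2) Quadratic forms in $Q$.} The function $h=w/(1+uw)$ is smooth with compact support. Hence $g(r)=\int h(f)e^{2\pi\ii fr}\dd f$ is absolutely summable over $r\in\mathbb Z$, and $g(0)=q$. The delay cancels in $\phi_{kp}^\dag Q\phi_{kp'}$, and Poisson summation gives
$$
\phi_{kp}^\dag Q\phi_{kp'}=\frac1T\sum_fh(f)e^{2\pi\ii f(p-p')}=\sum_{j\in\mathbb Z}g(p-p'+jT).
$$
It follows that
$$
s_{km}^{\circ\dag}Qs_{km'}^\circ=\sum_{r\in\mathbb Z}g(r)\,\xi_r,\qquad
\xi_r=\sum_{p-p'\equiv r\ (\mathrm{mod}\ T)}c_k^{(p)}c_k^{(p')},
$$
where $p$ runs over symbol $m$ and $p'$ over symbol $m'$. By the Cauchy--Schwarz inequality, $\E\xi_r^2\le\kappa$ for every $r$. Now fix $r$ and let $N>|r|$.
\begin{itemize}
\item If $m\ne m'$, then $\xi_r$ has at most $|r|$ terms. So $\E\xi_r^2\le\kappa r^2/N^2$, however the two symbols depend on each other.
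\item If $m=m'$, then the terms are uncorrelated. So $\xi_r$ has variance at most $\kappa/N$. Its mean is $1$ for $r=0$ and $0$ otherwise.
\end{itemize}
Minkowski's inequality and dominated convergence in $r$ give
\begin{equation}\label{eq:qf}
\max_k\E\|S_k^\dag QS_k-qD_k\|^2\to0 .
\end{equation}

\emph{3) $Q$ nearly solves the equation.} By (\ref{eq:holder}) and (\ref{eq:qf}), replacing $S_k^\dag QS_k$ by $qD_k$ changes $\Gamma(Q)$ by $o(1)$ in norm. Using A1), A3) and (\ref{eq:cov}), we obtain
$$
\Gamma(Q)=\frac1N\sum_k\E\Big\{\frac{P_k(0)}{1+qP_k(0)}\Big\}\Lambda+o(1)=u\Lambda+o(1)=Q^{-1}-I+o(1).
$$
So Lemma~\ref{lem:core} applies, and (\ref{eq:qf}) holds with $G_k$ in place of $Q$. By the Schur complement formula, the $k$-th diagonal $L\times L$ block of $(I+S^{\circ\dag}S^\circ)^{-1}$ is $(I+S_k^\dag G_kS_k)^{-1}$. Hence
$$
\E\,\eta(S^\circ)=\frac1{KL}\sum_k\E\tr(I+qD_k)^{-1}+o(1)\to\E\Big\{\frac1{1+qP}\Big\}=\eta_\star(1),
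$$
as required.\hfill$\blacksquare$

\end{document}
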